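\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fct}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\BGK}{\operatorname{BGK}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Computational Content of the Fixed Point Property]{The Computational Content of the Fixed Point Property for Nonexpansive Mappings}
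\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how difficult it can be to find fixed points of nonexpansive mappings on a closed, bounded, and convex set which has the fixed point property, without any assumption on the geometry of the ambient Banach space. These fixed point theorems turn out to be universal. Every total problem with $\Sigma^1_1$ graph Weihrauch reduces to the fixed point theorem of a computable convex set in one fixed renorming of $\ell^1$, and up to arithmetic Weihrauch equivalence the fixed point theorems of computable convex sets are exactly the total arithmetical problems. It follows that the fixed point property of convex sets is $\mathbf{\Pi}^1_2$-complete, so that it has no characterisation of lower logical complexity than its definition. Moreover, a computable set with the fixed point property may carry a computable nonexpansive mapping without hyperarithmetical fixed points. If the whole space has the fixed point property, the situation is very different: fixed points are limit-computable, and the class of such spaces is $\mathbf{\Pi}^1_1$-complete. As a by-product, projecting onto fixed point sets is equivalent to the limit operator in all uniformly convex spaces.
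\end{abstract}
\maketitle

\section{Introduction}

Let us call a nonempty, closed, bounded, and convex subset of a real Banach space a \emph{domain}. A self-map $f$ of a domain $K$ is \emph{nonexpansive} if $\norm{f(x)-f(y)}\le\norm{x-y}$ for all $x,y\in K$. The domain has the \emph{fixed point property} if the fixed point set $\Fix(f)$ of every such mapping is nonempty. A Banach space has the fixed point property if all its domains do. The theory of this property starts with the following result of 1965.

\begin{theorem}[Browder, G\"ohde, Kirk, \cite{Browder,Goehde,Kirk}]\label{thm: BGK}
Uniformly convex Banach spaces have the fixed point property.\qed
\end{theorem}

A recent preprint \cite{OpenAI} extends this to all reflexive spaces. Reflexivity is not necessary, however.

\begin{theorem}[Lin, \cite{Lin}]\label{thm: Lin}
The space $\ell^1$ has the fixed point property under the equivalent norm $\sup_k \frac{8^k}{1+8^k}\sum_{n\ge k}|x(n)|$.\qed
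\end{theorem}

Many further nonreflexive examples are now known \cite{DJL}, including a renorming of $c_0$ \cite{Barroso}. In a space without the fixed point property, the basic problem is to describe those domains which do have it. In $c_0$ with its usual norm they are the weakly compact ones \cite{DLT}. In $\ell^1$ they include the weak* compact ones \cite{Karlovitz}, but Goebel and Kuczumow \cite{GK} found a decreasing sequence of domains which alternately have and fail the property.

Each domain $K$ with the fixed point property gives rise to an existence theorem, and hence to a computational problem $\BGK_K$: given a nonexpansive $f\colon K\to K$, find a fixed point. Neumann \cite{Neumann} initiated the classification of these problems in the Weihrauch lattice. He also considered the problem $\Proj_K$ of finding the fixed point closest to a given point.

\begin{theorem}[Neumann, \cite{Neumann}]\label{thm: Neumann}
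The problem $\BGK_K$ is equivalent to Weak K\H{o}nig's Lemma if $K$ is the Hilbert cube, and to the limit operator $\lim$ if $K$ is the unit ball of $\ell^2$. For a computable domain $K$ in a uniformly convex computable Banach space we have $\BGK_K\le_W\Proj_K\le_W\lim\circ\lim$. If the space is also uniformly smooth, then $\Proj_K\le_W\lim$.\qed
\end{theorem}

For comparison, Brouwer's theorem is equivalent to Weak K\H{o}nig's Lemma in each finite dimension from two upwards \cite{BLMP}. The upper bounds in Theorem \ref{thm: Neumann} depend on uniform convexity, and the last section of \cite{Neumann} discusses how much of the theory survives outside Hilbert space. Gregoriades \cite{Gregoriades} used effective descriptive set theory to remove the full axiom of choice from the method of minimal invariant sets in separable spaces. This leaves two basic questions. What computational content can a fixed point theorem for nonexpansive mappings have in general? And is there a geometric criterion which tells us on which domains such a theorem holds?

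In this paper we answer both questions. Our main result, Theorem \ref{thm: main}, translates an arbitrary statement of the form $\forall p\,\exists q.\,(p,q)\in[T]$, where $T$ is a tree, into a domain $K_T$ in a fixed renorming of $\ell^1$. The domain has the fixed point property if and only if the statement is true. In that case, finding fixed points in $K_T$ and finding $q$ from $p$ are the same problem, up to finitely many Turing jumps. This has the following consequences.
\begin{enumerate}
\item Up to arithmetic equivalence, the fixed point theorems of computable domains are exactly the total arithmetical problems (Corollary \ref{cor: classification}).
\item There is a computable domain with the fixed point property on which a computable affine nonexpansive mapping has no hyperarithmetical fixed point, and on which no Borel method finds fixed points (Corollary \ref{cor: no Borel}).
\item The fixed point property of domains is $\mathbf{\Pi}^1_2$-complete (Theorem \ref{thm: descriptive}). Hence it is not equivalent to any countable Boolean combination of analytic conditions. Such combinations include weak compactness, normal structure, and the absence of isometric or asymptotically isometric copies of a given separable set.
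\end{enumerate}
Among the few properties from Banach space theory known to be $\mathbf{\Pi}^1_2$-complete are the Schur and Dunford-Pettis properties \cite{Kurka}.

None of this can happen if all subdomains of $K$ have the fixed point property too. In Section \ref{sec: hereditary} we show by an elementary argument that $\lim$ is then an upper bound, whatever the geometric reason for the existence of fixed points may be. This also removes the smoothness assumption from Theorem \ref{thm: Neumann}.

The difficulty in the main result is that the truth of the given statement has to provide fixed points for \emph{all} nonexpansive self-maps of $K_T$, although $K_T$ has many subdomains without the fixed point property. Section \ref{sec: fixed point theorem} contains the new fixed point theorem which achieves this. Section \ref{sec: main} contains the construction of $K_T$.

\section{Preliminaries}

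We use the terminology of \cite{Neumann} for computable analysis, and refer to \cite{BGP} for Weihrauch degrees and to \cite{Kechris,Moschovakis} for descriptive set theory. A domain in a computable Banach space is called \emph{computable} if it is co-semi-decidable and computably overt. The latter means that it contains a computable dense sequence. We write $\Ne(K)$ for the space of nonexpansive self-maps of $K$. Given $f\in\Ne(K)$, a set $D\subseteq K$ is \emph{invariant} if $f(D)\subseteq D$.

\begin{Definition}
For a computable domain $K$, let $\BGK_K\colon\subseteq\Ne(K)\rightrightarrows K$, $f\mapsto\Fix(f)$, be defined on all mappings which have a fixed point. If the ambient space is uniformly convex, then $\Fix(f)$ is a domain, and $\Proj_K$ maps $(f,x)\in\Ne(K)\times K$ to the point of $\Fix(f)$ nearest to $x$.
\end{Definition}

Ordinary and strong Weihrauch reducibility are denoted by $\le_W$ and $\le_{sW}$. A problem satisfies $P\le_W\lim$ if and only if a solution can be computed uniformly from the Turing jump of a name of the instance. \emph{Arithmetic Weihrauch reducibility} $\le_W^a$ is defined like $\le_W$, except that the two translations may use a fixed finite number of jumps of their arguments (see \cite[Definition 5.1]{MV}).

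Unless stated otherwise, a \emph{tree} is a nonempty prefix-closed set $T\subseteq(\{0,1\}\times\N)^*$. Its infinite paths are regarded as pairs $(p,q)\in2^\N\times\N^\N$, and it defines the problem
\[P_T\colon\subseteq 2^\N\rightrightarrows\N^\N,\qquad P_T(p)=\{q\mid (p,q)\in[T]\}.\]
We call $T$ \emph{total} if $P_T(p)\ne\emptyset$ for all $p$. Completeness for boldface classes refers to Borel reductions.

\begin{fct}\label{fact: trees}\hfill
\begin{enumerate}
\item If $P\colon2^\N\rightrightarrows\N^\N$ is total and has a $\Sigma^1_1$ graph, then $P\le_{sW}P_T$ for some computable total tree $T$. If the graph is arithmetical, we can also achieve $P\equiv_W^aP_T$.
\item The set of total trees is $\mathbf{\Pi}^1_2$-complete.
\end{enumerate}
\end{fct}
\begin{proof}
By the normal form theorem there is a computable $T$ such that $q\in P(p)$ if and only if $\exists r.\,\langle q,r\rangle\in P_T(p)$. For an arithmetical graph we let $r$ code Skolem functions, and the least Skolem functions are uniformly arithmetical in $(p,q)$. For (ii), write a $\mathbf{\Pi}^1_2$ subset of $2^\N$ as $\{\alpha\mid\forall p\in2^\N\,\exists q.\,(\alpha,p,q)\in[U]\}$ with a tree $U$ of triples, and map $\alpha$ to the section of $U$ at $\alpha$.
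\end{proof}

We need two standard tools from nonlinear analysis.

\begin{lemma}\label{lem: resolvent}
Let $D$ be a domain, $f\in\Ne(D)$, and $\eta\in(0,1]$. The equation $J_\eta(w)=\eta w+(1-\eta)f(J_\eta(w))$ defines a nonexpansive mapping $J_\eta\colon D\to D$ with
\[\norm{f(J_\eta(w))-J_\eta(w)}\le\eta\diam D,\qquad \norm{J_\eta(w)-w}\le\norm{f(w)-w}/\eta.\]
If $\tau\colon D\to\R$ is convex and $\tau\circ f\le\tau$, then $\tau\circ J_\eta\le\tau$.
\end{lemma}
\begin{proof}
The equation has a unique solution by Banach's fixed point theorem. The estimates follow by applying the triangle inequality, or the convexity of $\tau$, to the equation.
\end{proof}

\begin{theorem}[Ekeland, \cite{Ekeland}]\label{thm: Ekeland}
Let $\Phi$ be a continuous nonnegative function on a nonempty complete metric space, and let $\alpha>0$. Then there is a point $\zeta$ with $\Phi(\zeta')\ge\Phi(\zeta)-\alpha\dist(\zeta,\zeta')$ for all $\zeta'$.\qed
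\end{theorem}

\section{Computability of Fixed Points under the Hereditary Fixed Point Property}\label{sec: hereditary}

We say that $K$ has the \emph{hereditary fixed point property} if every domain contained in $K$ has the fixed point property. We begin with a search procedure which makes sense on any domain.

For $f\in\Ne(K)$, let $S_f$ be the least set of self-maps of $K$ which contains the identity and is closed under $s\mapsto f\circ s$ and $(s,s')\mapsto\frac12(s+s')$. Its elements are nonexpansive and are described by finite terms, and $S_f$ is closed under composition. Put $S_f(z)=\{s(z)\mid s\in S_f\}$. The closure $H_f(z)$ of this set is the smallest invariant domain containing $z$. We have
\[\diam H_f(z)=\sup\{\norm{s(z)-s'(z)}\mid s,s'\in S_f\}.\]
So $\diam H_f(z)$ is $2$-Lipschitz in $z$, and in the computable setting the relation $\diam H_f(z)>r$ is semi-decidable in $f$, $z$, and $r$.

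\begin{Definition}
An invariant domain is \emph{$c$-thick}, where $c>0$, if all invariant domains contained in it have diameter at least $c$. The \emph{descent from $z$} is the sequence with $z^{(0)}=z$ in which $z^{(j+1)}$ is the first point $w\in S_f(z^{(j)})$, in a fixed enumeration of the terms, with $\diam H_f(w)\le2^{-j}$. If there is no such point, the descent \emph{stops} at $z^{(j)}$.
\end{Definition}

Note that a thick domain contains no fixed point.

\begin{lemma}\label{lem: descent}
If the descent from $z$ stops at $z^{(j)}$, then $H_f(z^{(j)})$ is $2^{-j}$-thick. If it does not stop, it converges to a fixed point in $H_f(z)$. For computable $K$, this fixed point is uniformly computable from the jump of a name of $(f,z)$.
\end{lemma}
\begin{proof}
Suppose that $H_f(z^{(j)})$ contains an invariant domain of diameter less than $2^{-j}$. Each point $w$ of that domain satisfies $\diam H_f(w)<2^{-j}$. By continuity, so does some point of the dense set $S_f(z^{(j)})$, and the descent continues.

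If the descent never stops, the invariant domains $H_f(z^{(j+1)})$ decrease and have diameter at most $2^{-j}$. Their intersection is an invariant singleton within $2^{-j}$ of $z^{(j+1)}$. Every point tested in the descent has the form $s(z)$ with $s\in S_f$, so a single jump decides all the tests.
\end{proof}

\begin{theorem}\label{thm: hereditary}
Let $K$ be a computable domain with the hereditary fixed point property. A dense sequence in $\Fix(f)$ can be computed uniformly from the jump of a name of $f\in\Ne(K)$. In particular, $\BGK_K\le_W\lim$.
\end{theorem}
\begin{proof}
There are no thick domains, so no descent stops. Let $(z_n)_n$ be a computable dense sequence in $K$ and let $p_n$ be the limit of the descent from $z_n$. For $p\in\Fix(f)$, the set $\{w\in K\mid\norm{w-p}\le\norm{z_n-p}\}$ is an invariant domain containing $z_n$. It therefore contains $p_n$. Hence $(p_n)_n$ is dense in $\Fix(f)$.
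\end{proof}

The theorem applies to all computable domains in a space with the fixed point property. It thus covers Theorems \ref{thm: BGK} and \ref{thm: Lin}, as well as the results of \cite{OpenAI,DJL,Barroso} mentioned above. By Theorem \ref{thm: Neumann} the bound is attained.

\begin{corollary}\label{cor: projection}
Let $K$ be a computable domain with more than one point in a uniformly convex computable Banach space. Then $\Proj_K\equiv_W\lim$.
\end{corollary}
\begin{proof}
The projection is computable from the distance function of $\Fix(f)$ and a modulus of convexity, and such a modulus is limit-computable \cite[Corollary 2.25 and proof of Proposition 3.8]{Neumann}. Theorem \ref{thm: hereditary} lets the jump approximate $\dist(x,\Fix(f))$ from above. For approximations from below we argue as in \cite{Neumann}. A domain $A\subseteq K$ meets $\Fix(f)$ if and only if $\inf_{w\in A}\norm{f(w)-w}=0$ \cite[Lemma 3.7]{Neumann}. So for $x\in K$ and $r>0$, the inequality $r<\dist(x,\Fix(f))$ is equivalent to the $\Sigma^0_2$ statement
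\[\exists k\,\forall n.\,\bigl(\norm{z_n-x}<r\rightarrow\norm{f(z_n)-z_n}\ge2^{-k}\bigr).\]
Letting $x$ run through $(z_n)_n$, we compute the distance function from one jump.

Conversely, fix computable points $a\ne a'$ in $K$. From a nondecreasing rational sequence with limit $\alpha\in[0,1]$ we can compute $h\in\Ne([0,1])$ with $\Fix(h)=[\alpha,1]$ \cite[Theorem 3.17]{Neumann}. The mapping
\[f(z)=a+h\bigl(\min\{1,\norm{z-a}/\norm{a'-a}\}\bigr)(a'-a)\]
is nonexpansive, and $\Proj_K(f,a)=a+\alpha(a'-a)$. Computing $\alpha$ from such a sequence is equivalent to $\lim$.
\end{proof}

\section{A Fixed Point Theorem in a Renorming of $\ell^1$}\label{sec: fixed point theorem}

For $x\in\ell^1$ and $k\in\N$ put $\gamma_k=1-2^{-k-1}$ and
\[\nu_k(x)=\sum_{l\ge k}|x(l)|+\sup_{j\ge k}\Big|\sum_{l\ge j}x(l)\Big|,\qquad \norm{x}_*=\sup_k\gamma_k\nu_k(x).\]
Then $\frac12\norm{x}_1\le\norm{x}_*\le\nu_0(x)\le2\norm{x}_1$, and $\nu_k(x)$ decreases to zero. The weights $\gamma_k$ are borrowed from Lin's norm. The additional supremum in $\nu_k$ makes vectors with alternating signs comparatively short, which will be needed in Lemma \ref{lem: rigidity}. Let
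\[Z=\ell^1\times\ell^1,\qquad\norm{(x,y)}=\max\{\norm{x}_*,\norm{y}_1\},\qquad\pi(x,y)=y.\]
This is a computable Banach space isomorphic to $\ell^1$. We write $Z_+$ for the set of all $(x,y)\in Z$ with $x\ge0$. The weak* topology of $\ell^1$ is the one induced by $c_0$, which on bounded sets is the topology of coordinatewise convergence.

\begin{theorem}\label{thm: fixed point}
Let $K\subseteq Z_+$ be a domain. If $\pi(K)$ is weak* closed, then $K$ has the fixed point property.
\end{theorem}

The point of this theorem is that its hypothesis concerns only a projection of $K$. This will supply the existential quantifier in our main result.

Let us outline the proof. If $f$ has no fixed point, a variational argument yields approximate fixed points whose mutual distances are governed by their second coordinates. These coordinates are close to $b+u_i$, where $b$ is a fixed vector and the $u_i$ have disjoint supports. A rigidity property of the norm then forces $f$ to preserve the \emph{slice} $K_b=\{z\in K\mid\pi(z)=b\}$, however far this slice is from the approximate fixed points. Inside a slice, the variational argument gives a contradiction.

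For the rest of the section we fix a domain $K\subseteq Z_+$ and $f\in\Ne(K)$. Limits of bounded sequences are taken along a fixed free ultrafilter on $\N$. We use the familiar identity
\begin{equation}\label{eq: l1}
\lim_n\norm{w_n+w}_1=\lim_n\norm{w_n}_1+\norm{w}_1,
\end{equation}
which holds whenever $(w_n)_n$ is bounded in $\ell^1$ and tends to zero coordinatewise. With a sequence $\zeta=(z_n)_n=(x_n,y_n)_n$ in $K$ we associate the coordinatewise limits $a$ of $(x_n)_n$ and $b$ of $(y_n)_n$, and
\[\rho=\lim_n\norm{x_n-a}_1,\quad m=\lim_n\norm{y_n-b}_1,\quad d=\max\{3\rho,2m\},\quad\tau(z)=\lim_n\norm{z_n-z}.\]
The data of a second sequence $\zeta'$ carry primes. Put $\dist(\zeta,\zeta')=\lim_n\norm{z_n-z_n'}$. Weak* lower semicontinuity of $\norm{\cdot}_1$ gives
\begin{equation}\label{eq: continuity}
|\rho-\rho'|\le4\dist(\zeta,\zeta'),\qquad|m-m'|\le2\dist(\zeta,\zeta').
\end{equation}

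\begin{lemma}\label{lem: asymptotics}
Let $\zeta,\zeta'$ be sequences in $K$, let $z=(x,y)\in K$, and let $\lambda\in[0,1]$. Then
\begin{enumerate}
\item $\tau(z)\ge m+\norm{y-b}_1$,
\item $\lim_i\tau(z_i')\ge\max\{2\rho+\rho',\,m+m'\}$,
\item $\lim_i\tau((1-\lambda)z_i+\lambda z)$ is at most the maximum of
\[\sup_k\gamma_k\bigl((3-\lambda)\rho+\lambda\nu_k(a-x)\bigr)\quad\text{and}\quad2m+\lambda\bigl(\norm{y-b}_1-m\bigr).\]
In particular, $\lim_i\tau(z_i)\le d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) and the bound $m+m'$ in (ii) follow from \eqref{eq: l1}. Put $v_n=x_n-a$. Since $x_n\ge0$, the negative part $v_n^-$ is dominated by $a$, so that $\lim_n\norm{v_n^-}_1=0$. Hence $\lim_n\sum_{l\ge j}v_n(l)=\rho$ for each $j$. For $j\ge k$ we obtain
\[\lim_n\nu_k(x_n-x)\ge\rho+\sum_{l\ge k}|a(l)-x(l)|+\Big|\rho+\sum_{l\ge j}(a(l)-x(l))\Big|.\]
Letting $j\to\infty$ yields $\tau(z)\ge\gamma_k(2\rho+\sum_{l\ge k}|a(l)-x(l)|)$. By \eqref{eq: l1} it follows that $\lim_i\tau(z'_i)\ge\gamma_k(2\rho+\rho')$ for all $k$. This proves (ii).

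For (iii), write
\[x_n-(1-\lambda)x_i-\lambda x=\bigl(v_n-(1-\lambda)v_i\bigr)+\lambda(a-x).\]
Every tail sum of $v_n$ lies in $[-\norm{v_n^-}_1,\norm{v_n}_1]$, and these intervals tend to $[0,\rho]$. Therefore
\[\lim_i\lim_n\nu_0(v_n-(1-\lambda)v_i)\le(2-\lambda)\rho+\rho.\]
As $\nu_k\le\nu_0$, this gives the bound for the first coordinate. The bound for the second follows from the same decomposition and the triangle inequality.
\end{proof}

Call $\zeta$ an \emph{approximate fixed point sequence} if $\lim_n\norm{f(z_n)-z_n}=0$. In this case the continuous convex function $\tau$ satisfies $\tau\circ f\le\tau$. The passage to a thick domain and the perturbation $(1-\lambda)z_i+\lambda z$ in the next lemma go back to the proof of Theorem \ref{thm: Lin} in \cite{Lin}. We combine them with Ekeland's principle in order to control both coordinates at once.

\begin{lemma}\label{lem: variational}
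Let $D\subseteq K$ be $c$-thick and let $\eps>0$. There is an approximate fixed point sequence in $D$ with
\[3\rho\le2m,\qquad m\ge c/4,\qquad\norm{y-b}_1\ge m-\eps\;\text{ for all }(x,y)\in D.\]
\end{lemma}
\begin{proof}
We may assume $\eps\le c/12$. Put $R=\diam D$. Modulo distance zero, the approximate fixed point sequences in $D$ form a closed subset of the ultrapower of $D$, and hence a complete metric space. It is nonempty by Lemma \ref{lem: resolvent}. For any such sequence and any $\delta>0$, the set $\{z\in D\mid\tau(z)\le d+\delta\}$ is nonempty by Lemma \ref{lem: asymptotics} (iii). It is an invariant domain of diameter at most $2d+2\delta$. So we always have $d\ge c/2$.

By \eqref{eq: continuity} and Theorem \ref{thm: Ekeland} we can choose an approximate fixed point sequence $\zeta$ in $D$ such that
\begin{equation}\label{eq: Ekeland}
d'\ge d-\frac{\eps}{R}\dist(\zeta,\zeta')
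\end{equation}
for every other such sequence $\zeta'$. Suppose that $\zeta$ is not as required. Then either $2m<d$, in which case we pick any $z=(x,y)\in D$, or $2m=d$ and we can pick $z=(x,y)\in D$ with $\norm{y-b}_1<m-\eps$. Put $w_i=(1-\lambda)z_i+\lambda z$. We claim that for all sufficiently small $\lambda>0$,
\begin{equation}\label{eq: gain}
\lim_i\tau(w_i)\le d-\lambda\eps.
\end{equation}
Consider the two bounds in Lemma \ref{lem: asymptotics} (iii). The second is at most $d-\lambda\eps$, by the choice of $z$ if $2m=d$, and by continuity if $2m<d$. Continuity also takes care of the first bound if $3\rho<d$. If $3\rho=d$, then $\rho/2\ge c/12\ge\eps$. Choose $k_0$ with $\nu_{k_0}(a-x)\le\rho/2$. The terms with $k\ge k_0$ are at most $d-\lambda\rho/2$. The others are at most $\gamma_{k_0}(d+\lambda\nu_0(a-x))$, which is below $d-\lambda\eps$ for small $\lambda$. This proves \eqref{eq: gain}.

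Now apply Lemma \ref{lem: resolvent} in $D$ with $\eta_i=\min\{1,2^{-i}+\norm{f(z_i)-z_i}^{1/2}\}$, and put $z_i'=J_{\eta_i}(w_i)$. Since $\lim_i\eta_i=0$, this is an approximate fixed point sequence $\zeta'$. Since $\lim_i\norm{J_{\eta_i}(z_i)-z_i}=0$, we have $\dist(\zeta,\zeta')\le\lambda R$. Moreover $\tau(z_i')\le\tau(w_i)$, so Lemma \ref{lem: asymptotics} (ii) and \eqref{eq: gain} give
\[2\rho+\rho'\le d-\lambda\eps,\qquad m+m'\le d-\lambda\eps.\]
If $3\rho=d$, the first inequality yields $3\rho'\le d-3\lambda\eps$. If $3\rho<d$, then $3\rho'\le d-2\lambda\eps$ for small $\lambda$ by \eqref{eq: continuity}. The same case distinction gives $2m'\le d-2\lambda\eps$. Thus $d'\le d-2\lambda\eps$, whereas \eqref{eq: Ekeland} gives $d'\ge d-\lambda\eps$. This is a contradiction.
\end{proof}

The rigidity property is a statement about finite-dimensional simplices. We regard $\R^{N+1}$, with unit vectors $e_0,\dots,e_N$, as a subspace of $\ell^1$. Let $\Delta_N$ be the convex hull of $0,e_1,\dots,e_N$.

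\begin{lemma}\label{lem: rigidity}
For all $R\ge0$ and $\eps>0$ there is an $N$ with the following property. Suppose that $g\colon\Delta_N\to[0,\infty)^{N+1}$ satisfies
\begin{enumerate}[label=(\alph*)]
\item $g(e_i)=e_i$ for $1\le i\le N$,
\item $\norm{g(t)}_1\ge1$ whenever $\norm{t}_1=1$,
\item $\norm{g(t+h)-g(t)}_1\le\max\{\norm{h}_1,\,\frac23\nu_0(h)+R|\sum_ih_i|\}$ whenever $t,t+h\in\Delta_N$.
\end{enumerate}
Then $\norm{g(0)}_1\le\eps$.
\end{lemma}
\begin{proof}
Let $N\ge3$. We first show that $g(t)=t$ if $\norm{t}_1=1$. Put $M=\norm{g(t)}_1$ and let $1\le i\le N$. The vector $h=e_i-t$ has sum zero, so its tail sums are at most $\frac12\norm{h}_1$ in modulus, and $\frac23\nu_0(h)\le\norm{h}_1$. Hence
\[M+1-2g(t)_i\le\norm{e_i-g(t)}_1\le\norm{h}_1=2-2t_i,\]
that is, $g(t)_i\ge t_i+\frac12(M-1)$. Summing over $i$ gives $M-1\ge\frac N2(M-1)$. By (b) this forces $M=1$, and then $g(t)=t$.

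We now propagate this identity towards the origin. Put $\kappa=\frac1{5(R+2)}$ and $q=\frac1{1+\kappa}$. We show by induction on $k$ that
\begin{equation}\label{eq: induction}
g(t)=t\quad\text{for all $t\in\Delta_N$ with $\norm{t}_1=q^k$ and $\norm{t}_\infty\le3^{-k}\kappa q^k$.}
\end{equation}
The case $k=0$ has just been proved. Let $t$ satisfy the conditions for $k+1$, put $s=q^{k+1}$, and fix $l\in\{0,\dots,N\}$. Since $\norm{t}_\infty\le\kappa s$, we can attach signs to the coordinates other than $l$, greedily from right to left, such that all tail sums of $t^+-t^-$ are at most $\kappa s$ in modulus. Here $t^\pm$ is the restriction of $t$ to the coordinates with sign $\pm$. The numbers $A=\norm{t^+}_1$ and $B=\norm{t^-}_1$ satisfy $|A-B|\le\kappa s$ and $A+B\ge s-\kappa s$. As $\kappa\le\frac1{10}$, both are at least $s/3$. Put
\[h=\alpha t^+-t^-,\qquad\alpha=(B+\kappa s)/A.\]
Then $\sum_ih_i=\kappa s$ and $|\alpha-1|A\le2\kappa s$, so that $0<\alpha\le2$. Thus $0\le t+h\le3t$ and $\norm{t+h}_1=q^k$. The induction hypothesis gives $g(t+h)=t+h$. The tail sums of $h$ are at most $3\kappa s$ in modulus, and $\norm{h}_1\ge2B\ge\frac23s$. Hence
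\[\tfrac23\nu_0(h)+R\Big|\sum_ih_i\Big|\le\tfrac23\norm{h}_1+(R+2)\kappa s=\tfrac23\norm{h}_1+\tfrac s5\le\norm{h}_1.\]
So by (c), the vector $r=g(t)-t$ satisfies $\norm{r-h}_1\le\norm{h}_1$. Exchanging the roles of $t^+$ and $t^-$, we obtain a second vector $h'$ with $\norm{r-h'}_1\le\norm{h'}_1$. We have $h_ih_i'\le0$ for all $i$, and $h_l=h_l'=0$. Therefore
\[\norm{h-h'}_1+2|r_l|\le\norm{r-h}_1+\norm{r-h'}_1\le\norm{h}_1+\norm{h'}_1=\norm{h-h'}_1.\]
Thus $r_l=0$. Since $l$ was arbitrary, \eqref{eq: induction} follows.

Finally, choose $k$ with $(R+3)q^k\le\eps$ and let $N\ge3^k/\kappa$. By \eqref{eq: induction}, the point $t=\frac{q^k}N(e_1+\dots+e_N)$ is fixed by $g$. Now (c) gives $\norm{g(0)}_1\le q^k+(\frac43+R)q^k\le\eps$.
\end{proof}

A step-by-step propagation of rigidity, by a different mechanism, also occurs in Barroso's work on $c_0$ \cite{Barroso}. In order to apply Lemma \ref{lem: rigidity} effectively, we record the information from Lemma \ref{lem: variational} in finite form.

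\begin{Definition}
Let $j\ge1$, $b\in\ell^1$, and $m>0$. A \emph{$j$-configuration for $(b,m)$} consists of points $z_1,\dots,z_j\in K$, a vector $a\in\ell^1$, nonempty finite intervals $I_1<\dots<I_j$ in $\N$, and vectors $v_i\ge0$ and $u_i$ supported on $I_i$, such that
\begin{enumerate}[label=(C\arabic*)]
\item $\norm{v_1}_1=\dots=\norm{v_j}_1\le\frac23m$ and $\norm{u_1}_1=\dots=\norm{u_j}_1=m$,
\item $\norm{z_i-(a+v_i,b+u_i)}<1/j$ and $\norm{f(z_i)-z_i}<1/j$ for all $i$,
\item $\norm{\pi(f(z))-b}_1>m-1/j$ for all $z$ in the convex hull of $z_1,\dots,z_j$.
\end{enumerate}
\end{Definition}

The convex hull is compact, so (C2) and (C3) are stable under small perturbations. Rescaling $u_i$ and $v_i$ shows that the set of pairs $(b,m)$ with a $j$-configuration is open. Call a vector \emph{rational} if it has finite support and rational entries. If $b$ and $m$ are rational, then $a$, $u_i$, and $v_i$ can be taken rational, and the $z_i$ can be taken from a given dense sequence. For computable $K$, the existence of a $j$-configuration for a rational pair is therefore semi-decidable in $f$.

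\begin{proposition}\label{prop: slice}
Suppose that $H_f(z)$ is $c$-thick, where $c$ is rational. Then there is a point $b$ in the weak* closure of $\pi(K)$ such that the possibly empty slice $K_b$ is invariant. For computable $K$, such a point can be found uniformly arithmetically in $f$, $z$, and $c$.
\end{proposition}
\begin{proof}
Call $(w,b,m)$ \emph{$j$-admissible} if $w\in S_f(z)$, the pair $(b,m)$ is rational and has a $j$-configuration, $m>c/5$, and
\begin{equation}\label{eq: admissible}
\norm{y-b}_1\le m+2^{-j}\quad\text{for all }(x,y)\in H_f(w).
\end{equation}

\emph{Existence of admissible triples.} Let $w\in S_f(z)$ and $j\ge1$. Apply Lemma \ref{lem: variational} to $H_f(w)$ with $\eps<1/j$. This gives a sequence $\zeta=(x_n,y_n)_n$ with data $a,b,\rho,m,\tau$. We obtain a $j$-configuration for $(b,m)$ by a gliding hump argument. Having chosen $I_1,\dots,I_{i-1}$, take a term of $\zeta$ for which the following are small: its displacement under $f$, the negative part of $x_n-a$, the restrictions of $x_n-a$ and $y_n-b$ to the coordinates used so far, and the differences between the $\ell^1$-norms of these two vectors and $\rho$ and $m$, respectively. Let $I_i$ be the next interval, so long that both vectors are small beyond it. Restrict $(x_n-a)^+$ and $y_n-b$ to $I_i$ and rescale them to norms $\rho$ and $m$. This yields (C1) and (C2). Condition (C3) holds by Lemma \ref{lem: variational}, since $H_f(w)$ is convex and invariant.

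As $d=2m$, Lemma \ref{lem: asymptotics} (iii) and density provide $w'\in S_f(w)$ with $\tau(w')<2m+2^{-j-1}$. On $H_f(w')$ we have $\tau\le\tau(w')$, and so $\norm{y-b}_1\le m+2^{-j-1}$ by Lemma \ref{lem: asymptotics} (i). Hence $(w',\tilde b,\tilde m)$ is $j$-admissible for every rational pair $(\tilde b,\tilde m)$ sufficiently close to $(b,m)$.

\emph{Construction of $b$.} Start with a $1$-admissible triple. Given a $j$-admissible triple $(w_j,b_j,m_j)$, carry out the preceding step for $w_j$ and $j+1$. The sequence $\zeta$ lies in $H_f(w_j)$, so its data satisfy $m+\norm{b-b_j}_1\le m_j+2^{-j}$ by \eqref{eq: l1} and \eqref{eq: admissible}. Thus there is a $(j+1)$-admissible triple with
\begin{equation}\label{eq: Cauchy}
m_{j+1}+\norm{b_{j+1}-b_j}_1<m_j+2^{-j+1}.
\end{equation}
For any sequence of triples chosen in this way, $m_j+2^{-j+2}$ decreases and $\sum_j\norm{b_{j+1}-b_j}_1<\infty$. From now on, let $m\ge c/5$ be the limit of $(m_j)_j$, and let $b$ be the norm limit of $(b_j)_j$. For computable $K$, one jump decides admissibility, so it finds such a sequence by exhaustive search. A second jump computes $b$.

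Fix a $j$-configuration for each $(b_j,m_j)$. The second coordinate of its last point is within $1/j$ of $b_j+u_j$, and $u_j$ vanishes below $j-1$. So these second coordinates converge to $b$ coordinatewise, and $b$ lies in the weak* closure of $\pi(K)$.

\emph{Invariance of the slice.} Let $z_0=(x_0,b)\in K$ and $N\ge3$. For $j\ge N$, use the first $N$ points of the $j$-th configuration to define
\[z(t)=z_0+\sum_{i=1}^Nt_i(z_i-z_0)\in K\qquad(t\in\Delta_N).\]
Put $I_0=\N\setminus(I_1\cup\dots\cup I_N)$ and
\[g_j(t)_i=\frac1m\sum_{l\in I_i}\bigl|\pi(f(z(t)))(l)-b(l)\bigr|\qquad(0\le i\le N).\]
Let $g(t)=\lim_jg_j(t)$. Conditions (a) and (b) of Lemma \ref{lem: rigidity} follow from (C1)--(C3), since $b_j\to b$ and $m_j\to m$.

To verify (c), note that $m\norm{g_j(t+h)-g_j(t)}_1\le\norm{z(t+h)-z(t)}$. Up to an error of norm at most $\norm{h}_1/j$, the vector $z(t+h)-z(t)$ equals
\[\Big(\sum_ih_iv_i+\Big(\sum_ih_i\Big)(a-x_0),\;\;\sum_ih_iu_i+\Big(\sum_ih_i\Big)(b_j-b)\Big).\]
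The $\ell^1$-norm of the second coordinate tends to $m\norm{h}_1$. The $v_i$ are successive nonnegative blocks of equal mass. So each tail sum of $\sum_ih_iv_i$ is $\norm{v_1}_1$ times a convex combination of two consecutive tail sums of $h$, and
\[\Big\lVert\sum_ih_iv_i\Big\rVert_*\le\nu_0\Big(\sum_ih_iv_i\Big)\le\tfrac23m_j\nu_0(h).\]
Finally, $\norm{a-x_0}_*\le\diam K+\frac43m_j+1/j$ by (C1) and (C2). Hence $g$ satisfies (c) with $R=\frac43+\frac1m\diam K$, which does not depend on $N$. For every $N$ we have $\norm{g(0)}_1=\frac1m\norm{\pi(f(z_0))-b}_1$. By Lemma \ref{lem: rigidity} this number is zero, so $f(z_0)\in K_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fixed point}]
Suppose that $f\in\Ne(K)$ has no fixed point. Then every descent stops. By Lemma \ref{lem: descent} and Proposition \ref{prop: slice} there is an invariant slice $K_b$ with $b$ in the weak* closure of $\pi(K)$. By hypothesis, $K_b$ is nonempty. The descent from one of its points produces a thick domain inside $K_b$, and Lemma \ref{lem: variational} gives a sequence in $K_b$ with $m>0$. This is impossible, since $\pi$ is constant on $K_b$.
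\end{proof}

\section{Characterisation of the Computational Content of Fixed Point Theorems}\label{sec: main}

We are now in a position to prove the main result.

\begin{theorem}\label{thm: main}
With every tree $T$ one can associate a domain $K_T\subseteq Z$ and affine nonexpansive mappings $f_p\colon K_T\to K_T$, for $p\in2^\N$, with the following properties.
\begin{enumerate}
\item The domain $K_T$ is computable uniformly in $T$, and $f_p$ is computable uniformly in $p$.
\item The mapping $f_p$ has a fixed point if and only if $P_T(p)\ne\emptyset$. An element of $P_T(p)$ can be computed uniformly from any fixed point of $f_p$.
\item The domain $K_T$ has the fixed point property if and only if $T$ is total.
\item If $T$ is computable and total, then $P_T\le_{sW}\BGK_{K_T}\le_W^aP_T$.
\end{enumerate}
\end{theorem}

The set $K_T$ is the fibre product of two convex sets over the cube $[0,1]^\N$. One of them is weak* compact, does not depend on $T$, and carries the mappings. The other encodes $T$. It will cover the whole cube precisely when $T$ is total, and then Theorem \ref{thm: fixed point} applies.

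We start with the first set. Let
\[G=\{(t,u,v)\in\R\oplus_1\ell^1\oplus_1\ell^1\mid u,v\ge0,\;\norm{v}_1\le t\le1-\norm{u}_1\}.\]
This is a weak* compact convex set. The linear functional $L(t,u,v)=t+\sum_lu(l)-\sum_lv(l)$ maps it onto $[0,1]$. Writing $s^\frown u$ for the sequence $(s,u(0),u(1),\dots)$, we define
\[\varphi_0(t,u,v)=\Big(0,\;\big(t-\textstyle\sum_lv(l)\big)^\frown u,\;0\Big),\qquad
\varphi_1(t,u,v)=\Big(1,\;0,\;\big(1-t-\textstyle\sum_lu(l)\big)^\frown v\Big).\]

\begin{lemma}\label{lem: gadget}
For $e\in\{0,1\}$, the mapping $\varphi_e$ is an affine nonexpansive self-map of $G$ with $L\circ\varphi_e=L$. Its only fixed point is $(e,0,0)$.
\end{lemma}
\begin{proof}
The prepended entries are nonnegative by the definition of $G$. The new sequence has sum $L(t,u,v)$ in the case of $\varphi_0$, and sum $1-L(t,u,v)$ in the case of $\varphi_1$. So both mappings preserve $G$ and $L$. Nonexpansiveness follows from the triangle inequality. A fixed point of $\varphi_0$ has $t=0$, $v=0$, and $u=0^\frown u$, whence $u=0$. The argument for $\varphi_1$ is symmetric.
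\end{proof}

Identify $y=(y_i)_i\in G^\N$ with the vector $(2^{-i}y_i)_i$ in the $\ell^1$-sum of the ambient spaces, and identify this sum with $\ell^1$ by a computable bijection of the coordinates. In this way $G^\N$ becomes a weak* compact domain $Y\subseteq\ell^1$. Put $L(y)=(L(y_i))_i\in[0,1]^\N$.

For the second set we use the alphabet $\Sigma=(\Q\cap[0,1])\times\N$. We call $r$ the \emph{label} of the letter $(r,n)$, and we call a word \emph{binary} if all its labels are $0$ or $1$. Let $T^*$ be the set of words over $\Sigma$ whose longest binary prefix lies in $T$. This set is prefix-closed and decidable in $T$. Unlike $T$, it never has dead ends, because the letter $(\frac12,0)$ can always be appended.

A \emph{flow} is a function $\mu\colon\Sigma^*\to[0,1]$ which vanishes outside $T^*$, has value $1$ at the empty word, and satisfies $\mu(\sigma)=\sum_{a\in\Sigma}\mu(\sigma a)$ for all $\sigma$. We identify it with the vector $x=(2^{-|\sigma|}\mu(\sigma))_\sigma$ in $\ell^1$, using a computable enumeration of $\Sigma^*$. The flows form a domain $C_T$ in the positive cone. Define $\Psi\colon C_T\to[0,1]^\N$ by
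\[\Psi(x)_i=\sum_{|\sigma|=i}\;\sum_{(r,n)\in\Sigma}r\,\mu(\sigma(r,n)).\]
Thus a flow is the distribution of a random path through $T^*$, and $\Psi(x)_i$ is the expected label at position $i$. Each coordinate of $\Psi$ is given by a computable bounded linear functional.

\begin{lemma}\label{lem: flows}
Let $p\in2^\N$.
\begin{enumerate}
\item From $x\in C_T$ with $\Psi(x)=p$ we can compute an element of $P_T(p)$.
\item From $p$ and $q\in P_T(p)$ we can compute $x\in C_T$ with $\Psi(x)=p$.
\item If $T$ is total and $\omega\in[0,1]^\N\setminus2^\N$, then there is $x\in C_T$ with $\Psi(x)=\omega$. It can be found uniformly arithmetically in $T$ and $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The expected labels are extreme points of $[0,1]$. So the labels of every word $\sigma$ with $\mu(\sigma)>0$ agree with $p$, and in particular $\sigma\in T$. Every such word has an immediate successor with positive flow, and positivity is semi-decidable. Searching for successors gives a path $(p,q)\in[T]$.

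(ii) Take the flow concentrated on the path $(p,q)$.

(iii) Let $i$ be least with $0<\omega_i<1$. Since $T$ is total, it contains a word $\sigma$ with labels $\omega_0,\dots,\omega_{i-1}$. Choose rationals $0<r<\omega_i<r'<1$. Consider the random path which begins with $\sigma$, continues with $(r,0)$ or $(r',0)$ so that the expected label is $\omega_i$, and at each later position $k$ independently takes $(1,0)$ with probability $\omega_k$ and $(0,0)$ otherwise. It stays in $T^*$. Its distribution is computable from $\omega,\sigma,r,r'$ as an element of $\ell^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put
\[K_T=\{(x,y)\in C_T\times Y\mid\Psi(x)=L(y)\},\qquad f_p(x,y)=\bigl(x,(\varphi_{p(i)}(y_i))_i\bigr).\]
For $\sigma\in T^*$, let $x_\sigma$ be the flow concentrated on the path $\sigma(\frac12,0)(\frac12,0)\cdots$. Let $z^*$ be the pair consisting of the flow for the empty word and the constant sequence with value $(\frac12,0,0)$. Then $z^*\in K_T$, so $K_T$ is a domain in $Z_+$. By Lemma \ref{lem: gadget}, each $f_p$ is an affine nonexpansive self-map of $K_T$.

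(i) The computability of $f_p$ is clear from its formula. The set $K_T$ is defined by a $T$-computable list of equations and non-strict inequalities between computable continuous functions, so it is co-semi-decidable in $T$.

It remains to compute a dense sequence. A flow $\mu$ agrees with $\sum_{|\sigma|=k}\mu(\sigma)x_\sigma$ on all words of length at most $k$, so the $\ell^1$-distance of the two vectors is at most $2^{-k+1}$. Hence the finite rational convex combinations of the $x_\sigma$ form a $T$-computable dense sequence $(x^k)_k$ in $C_T$. Let $(y^n)_n$ enumerate those points of $Y$ whose components are rational, are almost all equal to $(\frac12,0,0)$, and satisfy $0<L(y^n_i)<1$. They are dense in $Y$. For $w\in G$ with $0<L(w)<1$ and for $s\in[0,1]$, put
\[\Gamma(w,s)=\lambda w+(s-\lambda L(w))\cdot(1,0,0),\qquad\lambda=\min\Big\{\frac{s}{L(w)},\frac{1-s}{1-L(w)}\Big\}.\]
This is a convex combination of $w$, $(1,0,0)$, and $(0,0,0)$. It depends computably on $(w,s)$, and we have $L(\Gamma(w,s))=s$ and $\Gamma(w,L(w))=w$. So the points
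\[\bigl(x^k,(\Gamma(y^n_i,\Psi(x^k)_i))_i\bigr)\]
form a $T$-computable family in $K_T$. By the continuity of $\Gamma$ and the summability of the weights $2^{-i}$, its closure contains every $(x,y)\in K_T$ with $L(y)\in(0,1)^\N$. Convex combinations with $z^*$ show that such points are dense in $K_T$.

(ii) By Lemma \ref{lem: gadget}, the fixed points of $f_p$ are the pairs $(x,y)$ with $y_i=(p(i),0,0)$ for all $i$ and $x\in C_T$, $\Psi(x)=p$. Now apply Lemma \ref{lem: flows} (i) and (ii).

(iii) If $T$ is not total, some $f_p$ has no fixed point by (ii). If $T$ is total, then $\Psi(C_T)=[0,1]^\N$ by Lemma \ref{lem: flows}. Hence $\pi(K_T)=Y$, which is weak* closed, and Theorem \ref{thm: fixed point} applies.

(iv) The first reduction follows from (i) and (ii). For the second, let $f\in\Ne(K_T)$ be given, and consider the descent from $z^*$. Whether and where it stops is an arithmetical question. If it does not stop, Lemma \ref{lem: descent} provides a fixed point.

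Otherwise, Lemma \ref{lem: descent} and Proposition \ref{prop: slice} arithmetically provide $b\in Y$ whose slice is invariant. We decide whether $L(b)\in2^\N$. If so, we make our one call to $P_T$ at $L(b)$ and apply Lemma \ref{lem: flows} (ii). If not, we apply Lemma \ref{lem: flows} (iii). In both cases we obtain a point $(x,b)\in K_T$. Every domain inside the slice has the fixed point property by Theorem \ref{thm: fixed point}, since its projection is a singleton. So the descent from $(x,b)$ does not stop, and one further jump computes a fixed point. In the cases where $P_T$ is not needed, we call it at the zero sequence and ignore the answer.
\end{proof}

For the applications it is convenient to describe mappings by sequences of numbers. Let $(z_n)_n$ be dense in a domain $K$. A \emph{code} is a function $e\colon\N^2\to\N$ with
\begin{equation}\label{eq: code}
\norm{z_{e(n,i)}-z_{e(n',i')}}\le\norm{z_n-z_{n'}}+2^{-i}+2^{-i'}\quad\text{for all }n,n',i,i'.
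\end{equation}
It determines the mapping $f\in\Ne(K)$ with $f(z_n)=\lim_iz_{e(n,i)}$, and every $f\in\Ne(K)$ has a code. If $(z_n)_n$ is computable, codes and names of $f$ can be computed from each other.

\begin{corollary}\label{cor: classification}
Up to $\equiv_W^a$, the problems $\BGK_K$, where $K$ is a computable domain with the fixed point property in some computable Banach space, are exactly the total problems $P\colon2^\N\rightrightarrows\N^\N$ with arithmetical graph. Every total problem with $\Sigma^1_1$ graph is strongly Weihrauch reducible to one of these problems $\BGK_K$.
\end{corollary}
\begin{proof}
Given $K$, let $q\in P(p)$ if either $p$ is not the graph of a code, or $q$ is a Cauchy name of a fixed point of the coded mapping. This problem is total, has an arithmetical graph, and is arithmetically equivalent to $\BGK_K$. The remaining assertions follow from Fact \ref{fact: trees} (i) and Theorem \ref{thm: main}.
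\end{proof}

As in \cite{Neumann}, a \emph{fixed point iteration} on $K$ is any mapping $I\colon\Ne(K)\times K\to K^\N$ such that $I(f,x)$ always converges to a fixed point of $f$. Borel measurability refers to the topology of pointwise convergence on $\Ne(K)$.

\begin{corollary}\label{cor: no Borel}
There is a computable domain $K\subseteq Z$ with the fixed point property such that
\begin{enumerate}
\item some computable affine mapping in $\Ne(K)$ has no hyperarithmetical fixed point,
\item no Borel mapping $\Ne(K)\to K$ selects a fixed point of every $f\in\Ne(K)$. In particular, there is no Borel fixed point iteration on $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
The problem of finding, given $p$, some $q$ which is not hyperarithmetical in $p$ is total and has a $\Sigma^1_1$ graph. Choose $T$ for this problem by Fact \ref{fact: trees} (i), and let $K=K_T$. By Theorem \ref{thm: main} (ii), no $f_p$ has a fixed point which is hyperarithmetical in $p$. Taking $p$ computable gives (i).

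If $s$ were a Borel selector, then $p\mapsto s(f_p)$ would be Borel, and hence $\Delta^1_1$ relative to some $p_0\in2^\N$. Its value at $p_0$ would be hyperarithmetical in $p_0$, a contradiction. The limit of a Borel fixed point iteration, for a fixed starting point, would be a Borel selector.
\end{proof}

\section{Further Results and Open Problems}

The uniformity in Theorem \ref{thm: main} also determines the complexity of the fixed point property itself. The domains in a separable Banach space form a standard Borel space under the Effros Borel structure. So do the closed subspaces of $C[0,1]$, which represent all separable Banach spaces \cite{Bossard}.

\begin{theorem}\label{thm: descriptive}\hfill
\begin{enumerate}
\item The set of domains in $Z$ with the fixed point property is $\mathbf{\Pi}^1_2$-complete. The same is true for domains in $C[0,1]$.
\item The set of separable Banach spaces with the fixed point property is $\mathbf{\Pi}^1_1$-complete.
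\end{enumerate}
\end{theorem}
\begin{proof}
(i) A dense sequence $(z_n(K))_n$ in $K$ can be chosen as a Borel function of $K$ \cite[Theorem 12.13]{Kechris}. Condition \eqref{eq: code} is then Borel in $(K,e)$, and the value of the coded mapping at $z\in K$ is a Borel function of $(K,e,z)$. So the statement that every coded mapping has a fixed point is $\mathbf{\Pi}^1_2$.

By Theorem \ref{thm: main} (i), the domain $K_T$ has a dense sequence which depends continuously on $T$. Hence $T\mapsto K_T$ is Borel, and hardness follows from Theorem \ref{thm: main} (iii) and Fact \ref{fact: trees} (ii). A linear isometric embedding of $Z$ transfers the reduction to $C[0,1]$.

(ii) We claim that $E$ has the fixed point property if and only if
\[\inf_n\diam H_f(z_n(D))=0\quad\text{for all domains $D\subseteq E$ and all $f\in\Ne(D)$.}\]
If $f$ has a fixed point, the infimum vanishes by the continuity of $\diam H_f$. If some mapping has no fixed point, Lemma \ref{lem: descent} provides a thick domain $D$, and the restriction of the mapping to $D$ violates the condition. This proves the claim. Inclusion of closed sets is a Borel relation, and the infimum is a Borel function of $D$ and a code of $f$. So the condition is $\mathbf{\Pi}^1_1$.

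For hardness we use a tree space of the kind familiar from \cite{Bossard}. For finitely supported $x\colon\N^*\to\R$, put $x_n(\sigma)=x(n\sigma)$ and define recursively
\[\norm{x}=|x(\emptyset)|+\Big(\sum_n\norm{x_n}^2\Big)^{1/2},\qquad\norm{0}=0.\]
Induction and the triangle inequality in the Euclidean plane show that $\norm{x+y}^2\ge\norm{x}^2+\norm{y}^2$ for disjointly supported $x$ and $y$. Embed the completion isometrically into $C[0,1]$. For a tree $S\subseteq\N^*$, let $W_S$ be the closed span of the unit vectors indexed by $S$. The mapping $S\mapsto W_S$ is Borel.

If $S$ has an infinite path, then $W_S$ contains $\ell^1$ isometrically. It fails the fixed point property, as the shift on the probability vectors shows. If $S$ is well-founded, then $W_S$ is reflexive by induction on the rank. A nonexpansive self-map $f$ of a domain in $W_S$ then has a sequence $(z_n)_n$ with $\norm{f(z_n)-z_n}\to0$ which converges weakly to a point $z$ of the domain. The estimate for disjointly supported vectors gives
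\[\limsup_n\norm{z_n-z}^2\ge\limsup_n\norm{z_n-f(z)}^2\ge\limsup_n\norm{z_n-z}^2+\norm{z-f(z)}^2,\]
so $f(z)=z$. We have thus reduced the $\mathbf{\Pi}^1_1$-complete set of well-founded trees to the fixed point property.
\end{proof}

Our construction leaves two natural cases open. The domains $K_T$ are not weakly compact, and they cannot be, because affine nonexpansive self-maps of weakly compact domains always have fixed points. We do not know whether the fixed point property remains $\mathbf{\Pi}^1_2$-complete for weakly compact domains. We also do not know its complexity for domains in $\ell^1$ with the usual norm, the setting of \cite{GK}, since Lemma \ref{lem: rigidity} relies on the maximum in the norm of $Z$.

\end{document}
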